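\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\E}{\mathcal E}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
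\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[$p$-K\"ahler structures on $\mathrm{SL}(2m-1,\R)$]{$p$-K\"ahler structures on $\mathrm{SL}(2m-1,\R)$ and other reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{reductive Lie groups, $p$-K\"ahler structures, balanced metrics, torus fibrations}
\subjclass[2020]{Primary: 53C55; Secondary: 32M10, 22E46}

\begin{document}

\begin{abstract}
We study the complex structures on $\fsl(2m-1,\R)$ which are regular or are defined by a solvable subalgebra. They include the non-regular balanced examples of Fino, Grantcharov and Mainenti. Writing $n=2m(m-1)$ for the complex dimension, we prove that all of them are $(n-k)$-K\"ahler for every $1\le k\le 2m-3$, and that none of them is $(n-k)$-K\"ahler for $k=2m-2$. We also give a criterion for regular complex structures on complex semisimple groups, and show that non-abelian compact groups are never $p$-K\"ahler.
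\end{abstract}

\maketitle

\section{Introduction}

A complex manifold of complex dimension $n$ is $p$-K\"ahler if it carries a closed transverse $(p,p)$-form \cite{AA}. The extreme values $p=1$ and $p=n-1$ correspond to K\"ahler and to balanced metrics. For intermediate $p$, non-K\"ahler examples are harder to find. One source is the criterion of Alessandrini and Bassanelli \cite{AB} for compact quotients of complex Lie groups, which involves exact decomposable holomorphic forms.

Even-dimensional real reductive Lie groups also carry invariant complex structures \cite{Morimoto,Snow}. For them, existence results have concerned $p=n-1$. Giusti and Podest\`a \cite{GP} found balanced metrics on the non-compact simple groups of inner type, and Kwong \cite{Kwong} determined which regular complex structures on semisimple groups are balanced. Fino, Grantcharov and Mainenti \cite{FGM} constructed a non-regular complex structure $J_\q$ on $\fsl(2m-1,\R)$, for each $m\ge2$, and proved that it is balanced. They also gave obstructions to $p$-K\"ahler structures on fibrations and on compact groups.

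In this paper we find how far below $n-1$ the existence theorem of \cite{FGM} extends. We consider all complex structures on $\fsl(2m-1,\R)$ which are regular, or whose $(1,0)$-subalgebra is solvable. The second class contains $J_\q$. Here $n=2m(m-1)$, and our main result (Theorem \ref{main}) says that each of these complex structures is
\[
\text{$(n-k)$-K\"ahler for all $1\le k\le 2m-3$,}\qquad\text{but not for $k=2m-2$.}
\]
The case $k=1$ is \cite[Theorem 5.3]{FGM} for $J_\q$, and is contained in \cite{Kwong} for regular structures. The forms we obtain are $\ddb$-exact, so the compact quotients have no subvarieties of codimension $1,\dots,2m-3$. For complex semisimple groups, exact balanced forms go back to Yachou \cite{Yachou}.

We also exclude all smaller values of $p$ outside an interval of length $O(m^{3/2})$, which we do not settle. For $m\ge3$ our theorem contradicts the non-existence of $(n-2)$-pluriclosed structures stated in \cite[Theorem 4.7]{FGM}; see Remark \ref{correction}.

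The proof uses the duality between transverse forms and positive currents \cite{Sullivan,AA,Ales}. We degenerate a hypothetical positive $\ddb$-closed form by the split part of a Cartan subgroup. Suitable components of the equation $\ddb T=0$ then become sums of squares, and the problem reduces to counting roots.

The paper is organized as follows. Section \ref{s2} recalls the duality for invariant forms. Section \ref{s3} treats torus fibrations and extends the obstruction of \cite{FGM} for compact groups to every $p$. Section \ref{s4} contains the sum of squares formula and an application to complex semisimple groups. Section \ref{s5} is devoted to $\fsl(2m-1,\R)$.

\section{$p$-K\"ahler structures and pluriclosed forms}\label{s2}

Let $\g_0$ be a unimodular real Lie algebra of dimension $2n$, with complexification $\g$ and conjugation $\sigma$. We identify a complex structure $J$ on $\g_0$ with its $i$-eigenspace $\q$, a subalgebra such that $\g=\q\oplus\sigma\q$. Unless a manifold is specified, forms are elements of $\Lambda\g^*$. Throughout, $1\le p\le n-1$ and $k=n-p$.

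\begin{definition}
A $(k,k)$-form is \emph{strongly positive} if it can be written as
\begin{equation}\label{T}
T=i^{k^2}\sum_{\psi\in\Psi}\psi\wedge\bar\psi,
\end{equation}
where $\Psi$ is a finite family of decomposable $(k,0)$-forms. A real $(p,p)$-form $\Omega$ is \emph{transverse} if $\Omega\wedge T>0$ for every such $T\ne0$. It is \emph{$p$-K\"ahler} if moreover $d\Omega=0$.
\end{definition}

Strongly positive forms make up a closed convex cone, and transverse forms make up the interior of its dual cone. Equivalently, a form is transverse if it is positive on every complex $p$-plane. The same definitions apply pointwise on a complex manifold.

An invariant $p$-K\"ahler form descends to every compact quotient $\Gamma\backslash G_0$ of a Lie group $G_0$ with Lie algebra $\g_0$. For connected semisimple $G_0$ such quotients exist \cite{Borel}. On the other hand, a non-zero exact strongly positive $(k,k)$-form rules out $p$-K\"ahler structures on $(\g_0,J)$ and on all its compact quotients, by unimodularity and by the Stokes theorem.

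The first part of the next lemma is the invariant version of a known duality, cf.\ \cite{Ales}.

\begin{lemma}\label{duality}
The pair $(\g_0,J)$ has a $\ddb$-exact $p$-K\"ahler form if and only if every strongly positive $(k,k)$-form $T$ with $\ddb T=0$ vanishes. The set of $J$ with this property is open and invariant under the automorphisms of $\g_0$.
\end{lemma}

\begin{proof}
By unimodularity, $\ddb\zeta\wedge T=\zeta\wedge\ddb T$ for every $(p-1,p-1)$-form $\zeta$ and every $(k,k)$-form $T$. This gives one implication. Conversely, suppose that the space of real forms $i\ddb\zeta$ misses the open convex cone of transverse forms. A separating hyperplane is given by a real $(k,k)$-form $T\ne0$ which annihilates that space and is non-negative on the cone. Then $T$ is strongly positive and $\ddb T=0$.

Invariance is clear. Suppose that $i\ddb\zeta$ is transverse for $J$, and that $J'$ is close to $J$. Applying the operator $i\ddb$ of $J'$ to the $(p-1,p-1)$-component of $\zeta$ with respect to $J'$ gives a transverse form, by compactness of the Grassmannian.
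\end{proof}

A $J$-invariant subspace $\fs_0\subset\g_0$ of real dimension $2p$ is the kernel of a decomposable strongly positive $(k,k)$-form $\nu_{\fs_0}$, unique up to scale. By the Frobenius theorem and the unimodularity of $\g_0$, the form $\nu_{\fs_0}$ is closed if and only if $\fs_0$ is a unimodular subalgebra.

\section{Torus fibrations}\label{s3}

Let $M$ be a compact connected complex manifold with a locally free holomorphic action of a compact complex torus of dimension $t\ge1$, with Lie algebra $\ft$. Let $\pi\colon M\to X$ be the quotient orbifold. The obstruction of \cite[Theorem 3.1]{FGM} applies to values $p\ge t$. The following one applies to the remaining values.

\begin{proposition}\label{fibre}
If $\pi^*\colon H^2(X,\R)\to H^2(M,\R)$ is not injective, then $M$ is not $p$-K\"ahler for any $1\le p\le t$.
\end{proposition}

\begin{proof}
Let $\omega$ be a closed non-exact $2$-form on $X$ with $\pi^*\omega=d\theta$. By averaging, we can take $\theta$ invariant under the torus. Then $\theta$ is constant on each fundamental vector field, and so is every closed invariant $1$-form. No closed invariant $1$-form $\theta'$ agrees with $\theta$ on $\ft$, since $\theta-\theta'$ would descend to a primitive of $\omega$. Hence there is $0\neq v\in\ft$ on which all closed invariant $1$-forms vanish.

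Suppose that $\Omega$ is $p$-K\"ahler. We can assume that it is invariant. Complete $v$ to a real basis $v,v_2,\dots,v_{2p}$ of a complex $p$-plane in $\ft$. The $1$-form $\iota_{v_2}\cdots\iota_{v_{2p}}\Omega$ is closed and invariant, so it vanishes on $v$. This contradicts transversality.
\end{proof}

\begin{corollary}\label{compact}
A compact connected non-abelian Lie group of dimension $2n$, with any left-invariant complex structure, is not $p$-K\"ahler for any $1\le p\le n-1$.
\end{corollary}

\begin{proof}
The group is a holomorphic principal bundle over its flag manifold $X$, whose fibre is a maximal torus \cite{Pittie}. The anticanonical bundle of $X$ is associated with a character of this torus. Thus $c_1(X)$ contains a K\"ahler form $\omega$ with $\pi^*\omega$ exact. For $p\ge t$, the form $\pi^*\omega^{n-p}$ is non-zero, exact and strongly positive, as in \cite[Theorems 3.1 and 4.6]{FGM}. For $p\le t$, apply Proposition \ref{fibre}.
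\end{proof}

\section{Reductive Lie groups}\label{s4}

In this section $\g_0$ is reductive and $J$ is \emph{regular}. This means that $[\h,\q]\subset\q$ for a $\sigma$-stable Cartan subalgebra $\h$ of $\g$. Let $\Sigma$ be the set of roots, and put $(\sigma\mu)(H)=\overline{\mu(\sigma H)}$ for $\mu\in\h^*$. Then
\begin{equation}\label{regular}
\q=\fl\oplus\bigoplus_{\alpha\in\Pi}\C E_\alpha,\qquad \h=\fl\oplus\sigma\fl,\qquad\Sigma=\Pi\sqcup\sigma\Pi,
\end{equation}
where $\fl=\q\cap\h$ and the $E_\alpha$ are root vectors. If a root is a sum of two elements of $\Pi$, it belongs to $\Pi$. The same holds for $\sigma\Pi$.

Let $\fa$ be the space of elements of $\h\cap\g_0$ on which all roots are real. The restriction of a weight to $\fa$ is its \emph{restricted weight}. The roots $\alpha$ and $\sigma\alpha$ have the same restricted weight. A root is \emph{imaginary} if it vanishes on $\fa$.

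Let $\{X_A\}$ consist of a basis of $\fl$ and of the $E_\alpha$, $\alpha\in\Pi$. Let $\{e^A\}$ be the dual basis of $(1,0)$-forms. We identify $\fl^*$ with the span of the $e^A$ such that $X_A\in\fl$. A \emph{monomial} is a wedge product of distinct $X_A$, or of distinct $e^A$. Its \emph{weight} is the sum of the roots it contains. For $I\subset\Pi$, we write $e^I$ for the product of the $e^\alpha$, $\alpha\in I$, in some order.

Since $\sigma\q$ is a subalgebra, the Lie derivative $R_A=\mathcal L_{\sigma X_A}$ preserves $(k,0)$-forms. On such forms,
\[
\bar\partial\psi=\sum_A\overline{e^A}\wedge R_A\psi .
\]
For $X_A\in\fl$, the operator $R_A$ multiplies forms of weight $\mu$ by $-\mu(\sigma X_A)$. For $\alpha\in\Pi$, the operator $R_\alpha$ adds $-\sigma\alpha$ to the weight. We define linear operators on $(k,0)$-forms by
\[
D\psi=\partial\psi-(\sigma\mu)|_\fl\wedge\psi\quad\text{if $\psi$ has weight $\mu$},\qquad P_\alpha\psi=e^\alpha\wedge R_\alpha\psi .
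\]
The operator $D$ preserves weights, and $P_\alpha$ adds $\alpha-\sigma\alpha$ to them.

\begin{lemma}\label{extreme}
\begin{enumerate}[(1)]
\item Let $\psi\neq0$ be a decomposable $(k,0)$-form, and let all roots be real on $H\in\h$. The non-zero components of $\psi$ in the eigenspaces of $H$ with largest and with smallest eigenvalue are decomposable. Moreover, $\psi$ has a non-zero weight component of the form $\eta\wedge e^I$, with $\eta\in\Lambda\fl^*$ decomposable.
\item If there is a non-zero $\ddb$-closed form \eqref{T}, then there is one in which all $\psi\in\Psi$ have the same restricted weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The extreme components are limits of multiples of $\Ad(\exp\tau H)^*\psi$ as $\tau\to\pm\infty$, and the set of decomposable forms is closed. For generic $H$ we obtain a decomposable weight vector. Its factors span an $\h$-stable subspace, which is the sum of a subspace of $\fl^*$ and of some lines $\C e^\alpha$. This proves (1).

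For (2), choose $H\in\fa$ generic. Among the restricted weights occurring in the forms of $\Psi$, let $w$ be the one with largest value on $H$. The automorphisms $\Ad(\exp\tau H)$ preserve $\g_0$ and $J$. So the limit of $e^{-2\tau w(H)}\Ad(\exp\tau H)^*T$ as $\tau\to+\infty$ is $\ddb$-closed. It is obtained by replacing each $\psi$ with its component of restricted weight $w$.
\end{proof}

\begin{lemma}\label{squares}
Let $T$ as in \eqref{T} be $\ddb$-closed, and let all $\psi\in\Psi$ have the same restricted weight. Then, for every monomial $\varphi\in\Lambda^{k+1}\q$,
\begin{equation}\label{sos}
\sum_{\psi\in\Psi}\Big(|(D\psi)(\varphi)|^2+\sum_{\alpha\in\Pi}|(P_\alpha\psi)(\varphi)|^2\Big)+\E(\varphi)=0 .
\end{equation}
Here $\E(\varphi)$ is the sum, over $\psi\in\Psi$, of the following terms:
\begin{align}
&2\operatorname{Re}\Big((R_\alpha\partial\psi)(\varphi)\,\overline{(e^\alpha\wedge\psi)(\varphi)}\Big),\label{err1}\\
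&(e^A\wedge R_B\psi)(\varphi)\,\overline{(e^B\wedge R_A\psi)(\varphi)}.\label{err2}
\end{align}
In \eqref{err1}, $\alpha$ runs over the imaginary roots in $\Pi$. In \eqref{err2}, $(A,B)$ runs over the ordered pairs of distinct indices such that $X_A,X_B$ have the same restricted weight and are not both in $\fl$.
\end{lemma}

\begin{proof}
The Leibniz rule and the relation $\ddb\psi=-\bar\partial\partial\psi$ give
\begin{align*}
(-1)^k\ddb(\psi\wedge\bar\psi)={}&\partial\psi\wedge\overline{\partial\psi}
+\sum_A\Big(R_A\partial\psi\wedge\overline{e^A\wedge\psi}+e^A\wedge\psi\wedge\overline{R_A\partial\psi}\Big)\\
&+\sum_{A,B}e^A\wedge R_B\psi\wedge\overline{e^B\wedge R_A\psi}.
\end{align*}
We sum over $\Psi$ and evaluate on $\varphi\wedge\sigma\varphi$. Let $w$, $w'$ and $w_A$ be the restricted weights of $\psi$, $\varphi$ and $X_A$. Wedging with $e^A$ adds $w_A$ to the restricted weight, and $R_A$ subtracts it. A term of the first sum can be non-zero only if $w'=w+w_A=w-w_A$, so that $w_A=0$. A term of the second sum can be non-zero only if $w'=w+w_A-w_B=w-w_A+w_B$, so that $w_A=w_B$.

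The terms with $A=B=\alpha\in\Pi$ are $|(P_\alpha\psi)(\varphi)|^2$. Next, let $\mu$ be the weight of $\varphi$, and put
\[
\theta=-(\sigma\mu)|_\fl=-\sum_{X_A\in\fl}\overline{\mu(\sigma X_A)}\,e^A.
\]
The term $|(\partial\psi)(\varphi)|^2$ and the terms with all indices in $\fl$ add up to
\[
|(\partial\psi)(\varphi)|^2+2\operatorname{Re}\Big((\partial\psi)(\varphi)\,\overline{(\theta\wedge\psi)(\varphi)}\Big)+|(\theta\wedge\psi)(\varphi)|^2=|(D\psi)(\varphi)|^2 .
\]
The remaining terms form $\E(\varphi)$.
\end{proof}

If $\E(\varphi)=0$, then $D\psi$ and all $P_\alpha\psi$ vanish on $\varphi$, for every $\psi\in\Psi$. Since $D$ and $P_\alpha$ are homogeneous, \emph{the same holds for every weight component of $\psi$}.

As a first application we treat complex semisimple groups. For the bi-invariant complex structure, the next result is a variant of the criterion in \cite{AB}.

\begin{theorem}\label{complex}
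Let $\g_0$ be a complex semisimple Lie algebra, regarded as a real one, and let $J$ be any regular complex structure on it. Then $(\g_0,J)$ has a $\ddb$-exact $p$-K\"ahler form if and only if $\g_0$ has no $J$-invariant unimodular subalgebra of real dimension $2p$.
\end{theorem}

\begin{proof}
Such a subalgebra $\fs_0$ gives a closed form $\nu_{\fs_0}$, so the condition is necessary by Lemma \ref{duality}.

Conversely, suppose that there is no $\ddb$-exact $p$-K\"ahler form. Lemmas \ref{duality} and \ref{extreme} provide $T\ne0$ as in Lemma \ref{squares}. Here no root is imaginary, and the only other root with the same restricted weight as $\alpha$ is $\sigma\alpha$. Hence $\E=0$. A weight component $\chi=\eta\wedge e^I\neq0$ given by Lemma \ref{extreme}(1) therefore satisfies $D\chi=0$ and $P_\alpha\chi=0$ for all $\alpha\in\Pi$.

Let $\alpha\in\Pi\setminus I$. No monomial of $R_\alpha\chi$ contains $e^\alpha$, because $\alpha+\sigma\alpha$ is neither a root nor zero. So $R_\alpha\chi=0$, and
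\[
\partial(\chi\wedge\bar\chi)=D\chi\wedge\bar\chi+\sum_{\alpha\in\Pi\setminus I}e^\alpha\wedge\chi\wedge\overline{R_\alpha\chi}=0.
\]
The real form $i^{k^2}\chi\wedge\bar\chi$ is thus closed, and its kernel is the required subalgebra.
\end{proof}

\section{Complex structures on $\fsl(2m-1,\R)$}\label{s5}

From now on $\g_0=\fsl(2m-1,\R)$ and $r=m-1\ge1$, so that $n=2r(r+1)$. We say that $J$ is \emph{of solvable type} if $\q$ is solvable. The non-regular structure $J_\q$ of \cite[Lemma 5.1]{FGM} is of solvable type: the proof of that lemma shows that $[\q,\q]$ lies in the span of the positive root vectors.

\subsection{Root data}
Let $J$ be regular. Conjugation permutes the weight lines of $\h$ in $\C^{2r+1}$. Two real lines would give a root fixed by $\sigma$, contrary to \eqref{regular}. So exactly one line is real. We can thus choose a weight basis indexed by $-r,\dots,r$ such that
\[
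\sigma E_{xy}=E_{-x,-y}
\]
for the elementary matrices. We write $(x,y)$ for the root $\varepsilon_x-\varepsilon_y$, and we put $E_{(x,y)}=E_{xy}$ and $H_{(x,y)}=E_{xx}-E_{yy}$. The indices $i,j,l$ always lie in $\{1,\dots,r\}$.

After exchanging $i$ and $-i$ where necessary, we have $(i,-i)\in\Pi$. If $(-i,0)$ were in $\Pi$, so would be its conjugate $(i,0)=(i,-i)+(-i,0)$. Hence $(i,0)\in\Pi$, and in the same way $(0,-i)\in\Pi$. Taking sums, $(i,-j)\in\Pi$. Therefore $\Pi$ consists of the roots
\[
u_i=(i,0),\qquad v_j=(0,-j),\qquad b_{ij}=(i,-j),\qquad a_{ij}\ \ (i\ne j),
\]
where $a_{ij}$ is the one of $(i,j)$ and $(-i,-j)$ that lies in $\Pi$.

The space $\fa$ consists of the real traceless diagonal matrices with equal entries in positions $x$ and $-x$. The non-zero restricted weights of the roots form a root system of type $A_r$. In particular, \emph{if $\alpha$ is not imaginary, then $\alpha+\sigma\alpha$ is neither a root nor zero}. The imaginary roots in $\Pi$ are the $b_{ii}$. The only other pairs in $\Pi$ with equal restricted weights are the $\{a_{ij},b_{ij}\}$, $i\neq j$.

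The \emph{degree} of a weight is its value on $\sum_i(E_{ii}-E_{-i,-i})$. The $a_{ij}$ have degree $0$, the $u_i$ and $v_j$ have degree $1$, and the $b_{ij}$ have degree $2$. Conjugation changes the sign of the degree. So $R_\alpha$ raises degrees by $\deg\alpha$, and $P_\alpha$ raises them by $2\deg\alpha$.

Structures of solvable type degenerate to regular ones. An analogous degeneration on $\fsl(2,\C)$ appears in \cite{KM}.

\begin{lemma}\label{solvable}
Let $J$ be regular or of solvable type. There are a regular complex structure $\q_0=\fl\oplus\bigoplus_{\alpha\in\Pi}\C E_\alpha$, elements $f_\alpha\in\h$ and an element $H\in\fa$ such that
\[
\q=\fl\oplus\bigoplus_{\alpha\in\Pi}\C(E_\alpha+f_\alpha),\qquad\text{and}\quad \alpha(H)>0\ \text{ whenever }f_\alpha\ne0 .
\]
In particular, $\Ad(\exp\tau H)\q\to\q_0$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
In the regular case take $f_\alpha=0$. If $\q$ is solvable, it lies in a Borel subalgebra $\fb$. Since $\fb+\sigma\fb=\g$, these two Borel subalgebras are opposite, and $\h=\fb\cap\sigma\fb$ is a $\sigma$-stable Cartan subalgebra. Let $\Pi$ be the set of roots of $\fb$.

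Since $\q+\sigma\fb=\g$, the projection $\q\to\fb/\h$ is onto. Its kernel $\fl=\q\cap\h$ has dimension $r$, so $\h=\fl\oplus\sigma\fl$. Thus $\q_0=\fl\oplus[\fb,\fb]$ is a regular complex structure, and $\q$ has the stated form, with $f_\alpha\in\sigma\fl$. If $\alpha|_\fl\ne0$, bracketing $E_\alpha+f_\alpha$ with $\fl$ shows that $E_\alpha\in\q$, and so $f_\alpha=0$.

Let $V$ be the real span of the roots vanishing on $\fl$. If $\mu\in V$ vanishes on $\fa$, then $\sigma\mu=-\mu$. So $\mu$ vanishes on $\sigma\fl$ as well, and $\mu=0$. Hence restriction embeds $V$ in $\fa^*$, and the height function of $\Pi$ is given on $V$ by evaluation at some $H\in\fa$.
\end{proof}

\subsection{Positive pluriclosed forms}
The main step is the following.

\begin{proposition}\label{key}
Let $J$ be a regular complex structure on $\fsl(2r+1,\R)$. If $T\neq0$ is a strongly positive $(k,k)$-form with $k\ge1$ and $\ddb T=0$, then $k\ge2r$.
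\end{proposition}

\begin{proof}
By Lemma \ref{extreme}, we can assume that $T$ is as in Lemma \ref{squares}. Let $\delta$ be the smallest degree of a monomial occurring in some $\psi\in\Psi$. We say that we are in \emph{Case A} if one of the occurring monomials of degree $\delta$ contains a root $b_{ij}$, and in \emph{Case B} otherwise.

\smallskip
\emph{Step 1: vanishing of $\E$.} We claim that $\E(\varphi)=0$ in each of the following situations:
\begin{enumerate}[(a)]
\item $\varphi$ contains no $b_{ii}$ and no pair $\{a_{ij},b_{ij}\}$;
\item $\varphi$ has degree $\delta$;
\item we are in Case B, and $\varphi$ has degree $\delta+2$ and contains no $b_{ii}$.
\end{enumerate}
A non-zero term \eqref{err1} requires $\varphi$ to contain $E_\alpha$. A non-zero term \eqref{err2} requires it to contain both $X_A$ and $X_B$. This gives (a).

All these terms involve only components of $\psi$ of degree at most $\deg\varphi-2$. This gives (b).

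In (c), the only possible terms are those in \eqref{err2} with $\{A,B\}=\{a,b\}$, where $a=a_{ij}$ and $b=b_{ij}$, $i\ne j$. They involve only the component $\psi^\delta$ of degree $\delta$. If such a term is non-zero, then $\varphi$ contains $E_b$ and $(e^a\wedge R_b\psi^\delta)(\varphi)\ne0$. So $e^b$ occurs in $R_b\psi^\delta$. It does not occur in $\psi^\delta$, so it must arise from applying $R_b$ to a $1$-form of weight $b+\sigma b$. There is no such $1$-form, and (c) follows.

\smallskip
\emph{Step 2: an extremal component.} Choose $\psi\in\Psi$ with $\psi^\delta\ne0$. In Case A, choose it so that $\psi^\delta$ involves some $b_{ij}$. By Lemma \ref{extreme}, $\psi^\delta$ is decomposable. The span of its factors is graded by degree, so all monomials of $\psi^\delta$ contain the same number of roots of degree $2$. By Lemma \ref{extreme} again, $\psi^\delta$ has a weight component
\[
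\chi=\eta\wedge e^I\neq0,\qquad \eta\in\Lambda^s\fl^*\ \text{decomposable},\qquad k=s+|I|.
\]
The set $I$ contains a root $b_{ij}$ exactly in Case A. Let $\mu$ be the weight of $\chi$, and let $W\subset\fl^*$ be the $s$-dimensional span of the factors of $\eta$. The elements of $W$ are $(1,0)$-forms, so they vanish on $\sigma\fl$.

By (b) and \eqref{sos}, $D\chi=0$. Explicitly,
\begin{equation}\label{Dchi}
\begin{aligned}
0={}&-(\mu+\sigma\mu)|_\fl\wedge\eta\wedge e^I
+\sum_{\substack{\{\alpha,\beta\}\subset\Pi\setminus I\\ \alpha+\beta\in I}}\pm\,\eta\wedge e^\alpha\wedge e^\beta\wedge e^{I\setminus\{\alpha+\beta\}}\\
&+\sum_{\{\alpha,-\alpha\}\subset\Pi\setminus I}\pm\,\iota_{H_\alpha}\eta\wedge e^\alpha\wedge e^{-\alpha}\wedge e^I .
\end{aligned}
\end{equation}
The summands involve distinct sets of roots, so each of them vanishes.

If $s=0$, the first summand shows that $\mu+\sigma\mu$ vanishes on $\fl$. Being $\sigma$-invariant, it vanishes on $\h$. Evaluating it on
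\[
Y_0=\operatorname{Id}-(2r+1)E_{00}\in\fa,
\]
we obtain
\begin{equation}\label{mod}
\text{if $s=0$, then $I$ contains as many roots $u_i$ as roots $v_j$.}
\end{equation}

\smallskip
\emph{Step 3: two rules.} For $\alpha\in\Sigma$, let $\hat\alpha$ be the one of $\alpha$ and $\sigma\alpha$ that lies in $\Pi$. For roots $\alpha,\beta$, consider the following statements:
\begin{enumerate}
\item[(S)] if $\alpha+\beta\in I$, then $\hat\alpha\in I$ or $\hat\beta\in I$;
\item[(C)] if $h(H_\alpha)\ne0$ for some $h\in W$, then $\hat\alpha\in I$ or $\widehat{-\alpha}\in I$.
\end{enumerate}
By \eqref{Dchi}, (S) holds when $\alpha,\beta\in\Pi$, and (C) holds when $\pm\alpha\in\Pi$. The statement (S) is vacuous when $\alpha,\beta\in\sigma\Pi$. The statement (C) is vacuous when $\pm\alpha\in\sigma\Pi$, since then $H_\alpha\in\sigma\fl$.

By symmetry, it remains to consider $\alpha\notin\Pi$, with $\beta\in\Pi$ for (S) and $-\alpha\in\Pi$ for (C). Assume that $\alpha$ is not imaginary and that $\sigma\alpha\notin I$. Then
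\[
P_{\sigma\alpha}\chi=\sum_{\substack{\beta\in\Pi\setminus I\\ \alpha+\beta\in I}}\pm\,\eta\wedge e^{\sigma\alpha}\wedge e^{\beta}\wedge e^{I\setminus\{\alpha+\beta\}}\ \pm\ \iota_{H_\alpha}\eta\wedge e^{\sigma\alpha}\wedge e^{-\alpha}\wedge e^I,
\]
where the last term is present only if $-\alpha\in\Pi$. Here $\sigma\alpha$ differs from $\beta$ and from $-\alpha$, since $\alpha+\sigma\alpha$ is neither a root nor zero. Again there are no cancellations.

Hence, if (S) or (C) fails, $P_{\sigma\alpha}\chi$ is non-zero on a monomial $\varphi$ of degree $\delta-2\deg\alpha$. The set of roots of $\varphi$ is, respectively,
\[
(I\setminus\{\alpha+\beta\})\cup\{\sigma\alpha,\beta\}\qquad\text{or}\qquad I\cup\{\sigma\alpha,-\alpha\}.
\]
By \eqref{sos}, this is impossible when $\E(\varphi)=0$. Step 1 now gives the following conclusions.
\begin{enumerate}[(i)]
\item (S) holds if $\alpha,\beta\in\Pi$, or if one of $\alpha,\beta$ has degree $0$. (C) holds if $\deg\alpha=0$.
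\item In Case B, (S) holds if $\deg\alpha=-1$ and $\beta$ is not imaginary, and (C) holds if $\deg\alpha=\pm1$.
\item If $r\ge2$ and all roots in $I$ have degree $1$, then (C) holds for $\alpha=(-1,2)$.
\end{enumerate}
Indeed, (i) follows from (b), and (ii) from (c). In (iii) the set of roots of $\varphi$ is $I\cup\{b_{12},b_{21}\}$, so (a) applies.

\smallskip
\emph{Step 4: Case A.} Let $b_{ij}\in I$, where $i=j$ is allowed. We apply (i) to the decompositions
\[
(i,-j)=(i,l)+(l,-j)=(i,-l)+(-l,-j)=(i,0)+(0,-j).
\]
It follows that $I$ meets each of the sets
\[
\{a_{il},b_{lj}\}\ \ (l\ne i),\qquad\{b_{il},a_{lj}\}\ \ (l\neq j),\qquad\{u_i,v_j\}.
\]
The first $2r-2$ sets do not contain $b_{ij}$. They are pairwise disjoint, except that $a_{ij}$ belongs to two of them when $i\ne j$. Counting $b_{ij}$ as well, $I$ has at least $2r-2$ elements of even degree. It also has an element of degree $1$. By \eqref{mod}, either it has a second element of degree $1$, or $s\ge1$. In both cases $k\ge2r$.

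\smallskip
\emph{Step 5: Case B.} Now $I$ contains no $b_{ij}$. For $i\ne j$, we apply (ii) to
\[
v_j=(0,i)+b_{ij},\qquad u_j=(-i,0)+b_{ji}.
\]
Thus $v_j\in I$ implies $v_i\in I$, and $u_j\in I$ implies $u_i\in I$. So each of the two families $\{u_i\}$ and $\{v_i\}$ is either contained in $I$ or disjoint from it. If $I$ contains both, then $k\ge2r$.

Suppose that $I$ contains neither. By (ii), applied to $(i,j)=(0,j)+u_i$ or to $(-i,-j)=(-i,0)+v_j$, no $a_{ij}$ lies in $I$. So $I$ is empty, and $s=k\geq1$. By (C), every $h\in W$ vanishes on all $H_{(x,0)}$. These span $\h$, so $W=0$, a contradiction.

Suppose finally that $I$ contains exactly one of the two families. Then $s\ge1$ by \eqref{mod}, so $k\ge r+1$. This settles the case $r=1$. Let $r\ge2$.

If some $a_{ij}$ lies in $I$, then (i) shows that $I$ meets $\{a_{il},a_{lj}\}$ for every $l\ne i,j$. So $I$ has at least $r-1$ elements of degree $0$, and $k\ge1+r+(r-1)=2r$.

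If no $a_{ij}$ lies in $I$, take $0\ne h\in W$. By (i), $h$ vanishes on all $H_{(i,j)}$ and $H_{(-i,-j)}$. By (iii), it vanishes on $H_{(-1,2)}$. Hence $h|_\h$ is a non-zero multiple of $\varepsilon_0$, and so $\varepsilon_0$ vanishes on $\sigma\fl$. Since $\sigma\varepsilon_0=\varepsilon_0$, it vanishes on $\fl$ too. This is impossible, and the proof is complete.
\end{proof}

\subsection{The range of $p$}
We can now prove the main result. Note that $n-2r=2r^2$.

\begin{theorem}\label{main}
Let $m\ge2$, $r=m-1$ and $n=2m(m-1)$. Let $J$ be a complex structure on $\fsl(2m-1,\R)$ which is regular or of solvable type.
\begin{enumerate}[(1)]
\item For every $p$ with $2r^2<p\le n-1$, that is, for $1\le n-p\le 2m-3$, the pair $(\fsl(2m-1,\R),J)$ has a $\ddb$-exact $p$-K\"ahler form.
\item For $p=2r^2$, neither this pair nor any of its compact quotients is $p$-K\"ahler.
\item The conclusion of \textup{(2)} also holds for $1\le p\le r^2$ and, if $r\ge12$, for $1\le p\le2(r-\sqrt{12r})^2$.
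\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{solvable}. By Proposition \ref{key} and Lemma \ref{duality}, statement (1) holds for $\q_0$. By openness it holds for $\Ad(\exp\tau H)\q$ when $\tau$ is large. By invariance it holds for $\q$.

Let $0\ne\xi\in\h\cap\g_0$, and let $\fs_0$ be its centralizer in $\g_0$. The complexification of $\fs_0$ contains $\fl$ and the vectors $E_\alpha+f_\alpha$ with $\alpha\in\Pi$ and $\alpha(\xi)=0$. These account for half of its dimension, so $\fs_0$ is $J$-invariant. Let $2p$ be its real dimension, and let $\theta=\tr(\xi\,\cdot)$. The real $2$-form $d\theta$ has kernel $\fs_0$. Hence the exact form $(d\theta)^{n-p}$ is a non-zero multiple of $\nu_{\fs_0}$, and it excludes this value of $p$. For $\xi=Y_0$ we have $\fs_0\cong\fgl(2r,\R)$ and $p=2r^2$. This proves (2).

Let $1\le p\le r^2$. Choose $Y\in\fa$ on which no non-imaginary root vanishes, and such that $\alpha(Y)<0$ whenever $f_\alpha\neq0$. A generic element close to $-H$ will do. Exactly $r^2$ roots of $\Pi$ are positive on $Y$. Take $p$ of them with the largest values. The corresponding vectors $E_\alpha\in\q$, together with their conjugates, span the complexification of a $J$-invariant nilpotent subalgebra $\fs_0$. So $\nu_{\fs_0}$ is closed, and
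\[
d\iota_Y\nu_{\fs_0}=\mathcal L_Y\nu_{\fs_0}=\tr(\ad Y|_{\fs_0})\,\nu_{\fs_0}.
\]
The trace is positive, so $\nu_{\fs_0}$ is exact, and it excludes $p$.

Finally, let $r\ge12$. For $0\le t\le r$, put $p_t=2(r-t)(r-t+1)+t$. Then $p_r=r$ and $p_{t-1}-p_t=4(r-t)+3$. Suppose that $\sqrt{12r}\le t\le r$ and $p_t\le p<p_{t-1}$. By Gauss's theorem that every non-negative integer is a sum of three triangular numbers, we can write
\[
p-p_t=\epsilon+\sum_{i=1}^3c_i(c_i-1),\qquad\epsilon\in\{0,1\},\quad c_i\ge1 .
\]
Since $\sum(c_i-\frac12)^2\le4(r-t)+\frac{11}4$ and $t^2\ge12r$, we have
\[
\epsilon+c_1+c_2+c_3\le\tfrac52+\sqrt{12(r-t)+\tfrac{33}4}\le t .
\]
We can therefore choose $\xi\in\h\cap\g_0$ whose centralizer is the traceless part of
\[
\fgl(2(r-t)+1,\R)\oplus\fgl(2,\R)^{\epsilon}\oplus\bigoplus_{i=1}^3\fgl(c_i,\C)\oplus\fgl(1,\C)^{t-\epsilon-c_1-c_2-c_3}.
\]
This centralizer has real dimension $2p$, so $p$ is excluded as above. With $t_0=\lceil\sqrt{12r}\,\rceil$, we have covered all $p$ with $r\le p<p_{t_0-1}$. Moreover $p_{t_0-1}>2(r-\sqrt{12r})^2$, and the values $p<r$ were excluded in the previous paragraph.
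\end{proof}

\begin{corollary}
Let $M$ be a compact quotient of $\mathrm{SL}(2m-1,\R)$, with a complex structure as in Theorem \ref{main}, and let $1\le k\le2m-3$. Then $M$ is $(n-k)$-K\"ahler and carries no non-zero strongly positive $\ddb$-closed current of bidegree $(k,k)$. In particular, it has no analytic subvariety of codimension $k$ and no pluriclosed metric.
\end{corollary}

\begin{proof}
Such a current would be positive on the transverse form given by Theorem \ref{main}(1). It would also vanish on it, since that form is $\ddb$-exact.
\end{proof}

\begin{remark}\label{correction}
It is stated in \cite[Theorem 4.7]{FGM} that a regular complex structure on a reductive Lie group of semisimple rank at least $2$ is never $(n-2)$-pluriclosed. Since $p$-K\"ahler forms are $p$-pluriclosed, Theorem \ref{main} gives counterexamples for all $m\geq3$. The argument there needs a certain $dd^c$-exact $(2,2)$-form to be positive. Its components are computed on $(E_\alpha,E_{-\alpha},E_\beta,E_{-\beta})$, and this does not yield positivity when $\sigma E_\alpha$ is not proportional to $E_{-\alpha}$.

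A simpler counterexample is $\fsl(3,\C)$ with its bi-invariant structure, where $n=8$. Its complex subalgebras of dimension $6$ are parabolic, hence not unimodular. So it is $6$-K\"ahler, by Theorem \ref{complex} or by \cite{AB}.
\end{remark}

\begin{remark}
Two questions remain open. First, Theorem \ref{main} does not decide every $p<2r^2$. For $r\geq12$, the values it leaves out lie in an interval of length less than $14r^{3/2}$ just below $2r^2$, out of $2r^2+2r-1$ values in all.

Second, by Lemma \ref{duality}, part (1) also holds for all small invariant deformations of the structures considered, and for every complex structure whose orbit under $\operatorname{Aut}(\g_0)$ has a regular one in its closure. We do not know whether it holds for every complex structure on $\fsl(2m-1,\R)$.
\end{remark}

\end{document}
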